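\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathbb X}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\FF}{\mathbf F}
\newcommand{\GG}{\mathbf G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ud}{\mathrm d}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Martingale representation under enlargement with a L\'evy path]{Martingale representation beyond the density hypothesis: initial enlargement with a L\'evy path}
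\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all square-integrable martingales of an arbitrary separable filtration initially enlarged with the entire path of one of its L\'evy processes $Y$. The martingales created by the enlargement correspond exactly to the random variables that are $n$-fold iterated integrals with respect to $Y$ for every $n$. This gives a necessary and sufficient condition for the transfer of the strong predictable representation property, in a setting where Jacod's density hypothesis and the semimartingale property both fail. The condition always holds if the path is seen through an arbitrarily small independent noise. Without noise it can fail completely: the filtration of a linear Brownian motion, enlarged with one of its own Brownian motions, can become the filtration of an infinite-dimensional Brownian motion. We also compute the hedging error of an insider.
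\end{abstract}

\maketitle

\section{Introduction}

An initial enlargement $\GG$ of a filtration $\FF$ is obtained by disclosing a random variable $L$ at time zero. A basic problem is to describe the $\GG$-martingales in terms of the $\FF$-martingales. Suppose that a local martingale $S$ has the strong predictable representation property in $\FF$. If the conditional laws of $L$ are equivalent to its law, a modification of $S$ has the same property in $\GG$ \cite{GP98,Ame00,CJZ13}. Fontana \cite{Fon18} proved that absolute continuity, the density hypothesis of \cite{Jac85}, is enough. Under that hypothesis, the enlargement creates no essentially new martingale.

The general transfer theorems that we know of rest on independence or on an absolutely continuous change of measure, possibly a local one (see also \cite{JS15,CT16,AF19}), or on the special structure of point processes \cite{DJ21}. Here we consider the opposite situation, where $L$ is the whole path of an $\FF$-L\'evy process $Y$. This enlargement arises when one conditions on a common noise, on the observation in a smoothing problem, or on the factor that drives a volatility. If $Y$ is a Brownian motion, the conditional laws of $L$ at any two distinct times are mutually singular, and $Y$ is not even a $\GG$-semimartingale. The problem is trivial when $\FF$ is generated by $Y$ and an independent filtration, but such a complement need not exist, even in a Brownian filtration. We ask when the representation property survives, and what the missing martingales are when it does not.

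We answer both questions, for every separable filtration $\FF$. Let $D\xi$ be the integrand in the Kunita--Watanabe projection of a random variable $\xi$ on the stochastic integrals with respect to $Y$. Applying $D$ to this integrand, and so on, gives $D^n\xi$. We obtain three main results.
\begin{enumerate}
\item The component of $\xi$ that cannot be obtained from the initial information and from integrals of the martingales common to $\FF$ and $\GG$ has norm $\lim_n\|D^n\xi\|$. Its $\GG$-martingale is given by an explicit formula (Theorem \ref{thm:structure}). This yields a necessary and sufficient condition for the transfer of the representation property, stated in terms of $\FF$ and $Y$ alone (Theorem \ref{thm:criterion}).
\item The property always transfers if the path is blurred by an independent noise, however small. In the Brownian case the correlation between signal and market may be any predictable process locally bounded away from $\pm1$ (Theorem \ref{thm:noise}).
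\item For every $k\in\{1,2,\ldots,\infty\}$, the filtration of a linear Brownian motion contains a Brownian motion $Y$ such that $\GG$ is generated by $L$ and an independent $k$-dimensional Brownian motion (Theorem \ref{thm:wild}). For $k=\infty$, no finite-dimensional process represents the $\GG$-martingales.
\end{enumerate}
The positive results extend to absolutely continuous changes of measure and, in continuous filtrations, reduce the problem for any functional of $Y$ to the natural filtration of $Y$. We do not claim a criterion for a completely arbitrary $L$.

Several of our tools have precedents outside the theory of enlargement. Iterating the martingale representation is the idea of Veretennikov and Krylov \cite{VK76}. They showed that a nondegenerate diffusion is a strong solution exactly when the remainder of the iteration tends to zero (see also \cite{Kry21}). The same expansion describes conditional expectations given the noise in \cite{LJR02,LR06}. In our setting $\FF$ is not Markovian and usually contains martingales orthogonal to $Y$, so that the remainder no longer measures the failure of strong solvability. The new point is that it measures the failure of representation in $\GG$. The bound on the correlation in our second result is a counterpart of the superparabolicity condition for stochastic PDEs.

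Brownian motions that do not generate the ambient Brownian filtration are studied in \cite{ABEH95,BL08}. Our construction for the third result repeats, at all scales and locations, the mechanism of Tsirelson's equation \cite{Tsi75}, in the hierarchical manner of \cite{TV98}. To prove that the resulting filtration is Brownian we use approximation ideas from \cite{ES99,Eme05}.

Section \ref{sec:results} contains the setting, the results and two examples. Section \ref{sec:hedging} deals with hedging. The proofs are collected in Section \ref{sec:proofs}.

\section{Setting and main results}\label{sec:results}

\subsection{Notation and preliminaries}\label{sec:prelim}

All $\sigma$-fields are completed and all local martingales are c\`adl\`ag. A square-integrable martingale is one that is bounded in $L^2$. We write $\varphi\cdot U$ for the vector stochastic integral, and we set $\sgn0=1$.

\begin{defn}
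An $\R^d$-valued local martingale $U$ has the \emph{strong predictable representation property} in a filtration if every local martingale $M$ of that filtration is of the form $M_0+\varphi\cdot U$.
\end{defn}

We use the following standard facts \cite[Chapter IV]{Jac79}. The integrals $\varphi\cdot U$ that belong to the martingale space $\mathcal H^1$ form a closed subspace. Hence $U$ has the property as soon as the martingales associated with a total subset of $L^2$ are representable. If $U$ is locally square-integrable, its square-integrable integrals form the closed stable subspace generated by its stopped components. The orthogonal complement of a stable subspace is stable and is strongly orthogonal to it.

\subsection{Setting}

Let $\FF=(\F_t)_{t\ge0}$ be a filtration satisfying the usual conditions, such that $L^2:=L^2(\F_\infty)$ is separable. For $\xi\in L^2$ we write $\xi_t=\E[\xi|\F_t]$. Let $Y$ be an $\R^m$-valued $\FF$-L\'evy process, that is, an adapted L\'evy process whose increments after each time $t$ are independent of $\F_t$. We put
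\[
L:=(Y_t)_{t\ge0},\qquad \G^0_t:=\F_t\vee\sigma(L),\qquad \G_t:=\bigcap_{s>t}\G^0_s,\qquad \GG:=(\G_t)_{t\geq0}.
\]
By the L\'evy--It\^o decomposition, $Y$ generates the same filtration as an $r$-dimensional Brownian motion $B$, with $0\le r\le m$, together with the jump measure $\mu$ of $Y$. Let $\nu$ be the L\'evy measure and $\tilde\mu=\mu-\ud t\otimes\nu$. Let $E$ be the disjoint union of $\{1,\ldots,r\}$, with counting measure, and $\R^m\setminus\{0\}$, with the measure $\nu$. We give $\X=\R_+\times E$ the product measure and denote its points by $x=(s,z)$.

\subsection{Iterated integrals with respect to $Y$}

Let $\cA_1$ be the space of $\varphi\in L^2(\X;L^2)$ such that $\varphi(s,z)$ is $\F_s$-measurable for almost every $(s,z)$. Every such $\varphi$ has a predictable version, and
\begin{equation}\label{eq:I}
I(\varphi):=\sum_{i=1}^r\int_0^\infty\varphi(s,i)\,\ud B^i_s+\int_0^\infty\!\!\int_{\R^m\setminus\{0\}}\varphi(s,z)\,\tilde\mu(\ud s,\ud z)
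\end{equation}
is an isometry from $\cA_1$ into $L^2$. Let $D:L^2\to\cA_1$ be its adjoint, and set
\[
\cK:=\ker D,\qquad \cK_0:=\{\kappa\in\cK:\kappa_0=0\}.
\]
Then $\cK=L^2(\F_0)\oplus\cK_0$, and $\cK_0$ is the stable subspace of martingales null at zero that are strongly orthogonal to all the integrals \eqref{eq:I}. For a stopping time $T$ we have $D\xi_T=\ind_{\{s\le T\}}D\xi$.

Let $\cA_n$ be the space of $\varphi\in L^2(\X^n;L^2)$ that vanish outside $\{s_1>\cdots>s_n\}$ and for which $\varphi(x_1,\ldots,x_n)$ is $\F_{s_n}$-measurable almost everywhere. Starting from $I_1=I$ and $D^1=D$, define
\begin{equation}\label{eq:iter}
I_{n+1}(\varphi):=I\bigl(x\mapsto I_n(\varphi(x,\cdot))\bigr),\qquad
D^{n+1}\xi(x,\cdot):=D^n\bigl(D\xi(x)\bigr).
\end{equation}
By induction, $I_n:\cA_n\to L^2$ is an isometry with adjoint $D^n$. Its range $\cR_n$ consists of the $n$-fold iterated integrals with \emph{random} integrands, and $I_nD^n$ is the orthogonal projection on $\cR_n$. Carrying out the innermost integration shows that $\cR_{n+1}\subseteq\cR_n$. The central object of this paper is
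\[
\cN:=\bigcap_{n\ge1}\cR_n .
\]
The orthogonal projection on $\cN$ is $\pi\xi=\lim_nI_nD^n\xi$. For $t\ge0$ we define
\begin{equation}\label{eq:delta}
\delta_t(\xi):=\lim_{n\to\infty}\int_{\{s_1>\cdots>s_n>t\}}\E\bigl[|D^n\xi(x_1,\ldots,x_n)|^2\bigr]\,\ud x_1\cdots\ud x_n .
\end{equation}
The sequence is nonincreasing because $D$ is a contraction, and $\delta_0(\xi)=\|\pi\xi\|^2$.

\subsection{The strong predictable representation property in $\GG$}\label{sec:main}

Our first result describes the $\GG$-martingales with no further assumption on $\FF$.

\begin{thm}\label{thm:structure}
\leavevmode
\begin{enumerate}
\item[(i)] A square-integrable $\FF$-martingale is a $\GG$-martingale if and only if its terminal value belongs to $\cK$.
\item[(ii)] Let $\cS$ be the space of terminal values of the stable subspace of $\GG$-martingales generated by $\cK_0$. Then
\begin{equation}\label{eq:dec}
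L^2=L^2(\G^0_0)\oplus\cS\oplus\cN .
\end{equation}
\item[(iii)] For all $\xi\in L^2$ and $t\ge0$, with the limit taken in $L^2$,
\[
\E[\pi\xi|\G^0_t]=\lim_{n\to\infty}I_n\bigl(\ind_{\{s_n\le t\}}D^n\xi\bigr),\qquad
\bigl\|\pi\xi-\E[\pi\xi|\G^0_t]\bigr\|^2=\delta_t(\xi).
\]
\end{enumerate}
\end{thm}

Thus $\cN$ is the space of martingales created by the enlargement. In particular, it depends on $Y$ only through $\sigma(L)$, which is not apparent from its definition.

Now let $S$ be an $\R^d$-valued locally square-integrable $\FF$-local martingale. Define $\gamma=(\gamma^1,\ldots,\gamma^d)$ by $\gamma^j\ind_{\{s\le T\}}=D(S^j_T-S^j_0)$, where $T$ runs through a localizing sequence, and put
\begin{equation}\label{eq:SG}
S^{\GG}:=S-\sum_{i=1}^r\int_0^\cdot\gamma(s,i)\,\ud B^i_s-\int_0^\cdot\!\!\int\gamma(s,z)\,\tilde\mu(\ud s,\ud z).
\end{equation}
By Theorem \ref{thm:structure}(i), $S^{\GG}$ is a $\GG$-local martingale.

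\begin{ass}\label{ass:rep}
The only element of $\cK_0$ strongly orthogonal to $S^1,\ldots,S^d$ is zero.
\end{ass}

This says that $S$ and $Y$ together represent the $\FF$-martingales. It holds in particular when $S$ has the strong predictable representation property in $\FF$.

\begin{thm}\label{thm:criterion}
Under Assumption \ref{ass:rep}, the process $S^{\GG}$ has the strong predictable representation property in $\GG$ if and only if $\delta_t(\xi)=0$ for all $\xi\in L^2$ and all $t>0$. Moreover, the following are equivalent:
\begin{enumerate}
\item[(a)] $\|D^n\xi\|\to0$ for all $\xi\in L^2$;
\item[(b)] $S^{\GG}$ has the strong predictable representation property in $\GG$, and $\G_t=\G^0_t$ for all $t\ge0$.
\end{enumerate}
\end{thm}

The same condition controls every weaker signal. For a $\sigma(L)$-measurable random variable $L'$, let $\GG'$ and $\mathbf Y'$ be the right-continuous initial enlargements with $L'$ of $\FF$ and of the natural filtration of $Y$, respectively.

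\begin{cor}\label{cor:functional}
Suppose that all $\FF$-martingales are continuous, and that Assumption \ref{ass:rep} and condition {\rm(a)} hold. If $U$ has the strong predictable representation property in $\mathbf Y'$, then $(U,S^{\GG})$ has it in $\GG'$.
\end{cor}

In the next theorem the signal is only partly $\FF$-adapted. We write $\FF^*$ for the filtration generated by $\FF$ and the independent noise. The signal $Y$ is an $\FF^*$-L\'evy process, and \eqref{eq:SG} is computed in $\FF^*$.

\begin{thm}\label{thm:noise}
Let $S$ be locally square-integrable and have the strong predictable representation property in $\FF$. Suppose that $Y$ has one of the following forms.
\begin{enumerate}
\item[(i)] $Y=X+X'$, where $X$ is an $\FF$-L\'evy process, and $X'$ is independent of $\F_\infty$ and has the law of $(X_{\varepsilon t})_{t\ge0}$ for some $\varepsilon>0$.
\item[(ii)] $Y=X+\int_0^\cdot(\mathrm{Id}-a_s)^{1/2}\ud B'_s$, where $X$ is a continuous $\R^m$-valued $\FF$-local martingale with $X_0=0$ and $\ud\langle X\rangle_s=a_s\ud s$, and $B'$ is a Brownian motion independent of $\F_\infty$. Moreover, there are $\FF$-stopping times $T_j\uparrow\infty$ and constants $0\le\theta_j<1$ with $a_s\le\theta_j^2\,\mathrm{Id}$ for $s\le T_j$.
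\end{enumerate}
Then $\GG=(\F_t\vee\sigma(Y))_{t\ge0}$ is right-continuous and $S^{\GG}$ has the strong predictable representation property in $\GG$.
\end{thm}

For example, the property survives enlargement with $(W_t+\varepsilon B'_t)_{t\geq0}$, for any $\FF$-Brownian motion $W$ and any $\varepsilon>0$. Our last result shows what can happen at $\varepsilon=0$.

\begin{thm}\label{thm:wild}
Let $\FF$ be the natural filtration of a linear Brownian motion $W$, and let $k\in\{1,2,\ldots,\infty\}$. There exist a predictable process $H$ with values in $\{-1,1\}$ and a $k$-dimensional Brownian motion $Z$, independent of $Y:=H\cdot W$, such that
\[
\G_t=\sigma(Y)\vee\sigma(Z_s:s\le t)\qquad\text{for all }t\ge0.
\]
In particular, no local martingale of dimension less than $k$ has the strong predictable representation property in $\GG$.
\end{thm}

\begin{rem}
By \cite{AF19}, the existence of a local martingale with the strong predictable representation property is preserved by locally absolutely continuous changes of probability. The positive results above therefore persist, with a modified integrator, under every $\PP'\ll\PP$. This covers signals that are L\'evy processes only under a reference probability, as in nonlinear filtering. The density hypothesis is the analogous situation in which the signal is independent of $\F_\infty$ under a locally dominating reference probability.
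\end{rem}

\subsection{Two examples}

\subsubsection{Diffusions}
Let $(Y,B')$ be an $\FF$-Brownian motion, and let $X$ be an $\FF$-Markov process with semigroup $(P_t)$ that solves
\[
\ud X_t=b(X_t)\,\ud t+\sigma(X_t)\,\ud Y_t+\sigma'(X_t)\,\ud B'_t,\qquad X_0=x_0.
\]
Put $Q_tf=\sigma^\top\nabla P_tf$. Whenever It\^o's formula applies to the functions involved, $D^nf(X_T)=(Q_{s_{n-1}-s_n}\cdots Q_{T-s_1}f)(X_{s_n})$. Hence
\[
\delta_t(f(X_T))=\lim_{n\to\infty}\int_{T>s_1>\cdots>s_n>t}P_{s_n}\bigl(|Q_{s_{n-1}-s_n}\cdots Q_{T-s_1}f|^2\bigr)(x_0)\,\ud s_1\cdots\ud s_n .
\]
For $\sigma'=0$ and $t=0$, the vanishing of this limit is the criterion of \cite{VK76} for $X$ to be a strong solution.

\subsubsection{Correlations approaching one}
In Theorem \ref{thm:noise}(ii) it is not enough that $a<\mathrm{Id}$. Let $\FF$ be generated by a linear Brownian motion $S=W$. For $j\ge0$ put $t_j=1+2^{-j}$ and $\eta_j=\sgn(W_{t_j}-W_{t_{j+1}})$, and choose $\theta_j\in(0,1)$. Let $\ud X=\theta_j\eta_{j+1}\ud W$ on $(t_{j+1},t_j]$ and $\ud X=0$ elsewhere, and define $Y$ as in Theorem \ref{thm:noise}(ii).

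We have $\eta_0=\eta_n\prod_{j<n}\eta_j\eta_{j+1}$. The variable $\eta_j\eta_{j+1}$ is the sign of the increment over $(t_{j+1},t_j]$ of a Brownian motion that has correlation $\theta_j$ with $Y$ there. By independence of increments,
\[
\E[\eta_0|\G^0_{t_n}]=\eta_n\prod_{j<n}m_j,\qquad m_j:=\E[\eta_j\eta_{j+1}|Y_{t_j}-Y_{t_{j+1}}].
\]
The $m_j$ are independent, and $\E[m_j^2]=\frac2\pi\arcsin\theta_j^2$ by Sheppard's formula. Thus
\[
\bigl\|\E[\eta_0|\G_1]\bigr\|^2=\prod_{j\ge0}\frac2\pi\arcsin\theta_j^2,
\]
which is positive if $\theta_j^2=\cos2^{-j}$. On the other hand, reflecting $W$ after time $1$ changes the sign of every $\eta_j$ and leaves $Y$ unchanged, so $\E[\eta_0|\G^0_1]=0$. The $\GG$-martingale of $\eta_0$ therefore jumps at time $1$, whereas $S^{\GG}$ is continuous.

\section{Hedging under insider information}\label{sec:hedging}

Let $S$ be a vector of discounted prices, and let $Y$ be a risk factor strongly orthogonal to $S$, in the sense that $\gamma=0$. An insider knows the whole path of $Y$. Since $S=S^{\GG}$ is a $\GG$-local martingale, this knowledge creates no arbitrage. Under Assumption \ref{ass:rep}, $S$ and $Y$ account for all the risk in $\FF$. One might expect the insider, who trades the first and knows the second, to face a complete market. The following result gives the exact obstruction.

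\begin{prop}
Suppose that Assumption \ref{ass:rep} holds and that $\gamma=0$. For every claim $\xi\in L^2$,
\[
\min_{v,\varphi}\E\bigl[(\xi-v-(\varphi\cdot S)_\infty)^2\bigr]=\lim_{n\to\infty}\|D^n\xi\|^2 .
\]
The minimum is over initial capitals $v\in L^2(\F_0\vee\sigma(L))$ and $\GG$-predictable $\varphi$ such that $\varphi\cdot S$ is a square-integrable martingale.
\end{prop}

\begin{proof}
By \eqref{eq:Sint} below, the attainable gains form the space $\cS$. By \eqref{eq:dec}, the minimum is $\|\pi\xi\|^2$.
\end{proof}

The obstruction is present in the simplest complete market. Add an independent Brownian price $S$ to the filtration of Theorem \ref{thm:wild}, with $k=\infty$. The result is a planar Brownian filtration in which $(S,Y)$ has the strong predictable representation property. For the insider, each claim $Z^j_1$ is orthogonal to every attainable payoff, and no finite number of further martingale assets completes the market.

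\section{Proofs and auxiliary results}\label{sec:proofs}

\subsection{An outline of the proofs}

Call a closed subspace of $L^2$ \emph{invariant} if it is preserved by multiplication by bounded $\sigma(L)$-measurable variables. Let $\cC$ be the smallest invariant subspace containing $\cK$. It is the closed span of the products $\ell\kappa$ with $\ell\in L^\infty(\sigma(L))$ and $\kappa\in\cK$.

It is easy to identify $\cC$ with $L^2(\G^0_0)\oplus\cS$. The main step is to prove that $\cC=\cN^\perp$. One inclusion holds because integration with respect to $Y$ preserves invariant subspaces (Lemma \ref{lem:inv}). The other holds because $D^n(\ell\kappa)$ decays factorially when $\ell$ is an exponential (Lemma \ref{lem:exp}). In operator terms, $\cN$ is the unitary part in a Wold decomposition of $I$. Theorem \ref{thm:noise} follows because noise makes $D$ a strict contraction on a large enough subspace. The proof of Theorem \ref{thm:wild} is independent of the rest.

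\subsection{Invariant subspaces and exponentials}

\begin{lem}\label{lem:inv}
Let $V$ be an invariant subspace. If $\varphi\in\cA_1$ takes its values in $V$, then $I(\varphi)\in V$.
\end{lem}

\begin{proof}
For $j\ge1$ and $s\in(j2^{-p},(j+1)2^{-p}]$, let $\varphi^p(s,z)$ be the average of $\varphi(\cdot,z)$ over $((j-1)2^{-p},j2^{-p}]$, and let $\varphi^p=0$ for $s\le2^{-p}$. Then $\varphi^p\to\varphi$ in $\cA_1$. Hence $\varphi$ lies in the closed span of the elementary integrands
\begin{equation}\label{eq:elem}
\zeta\,\ind_{(a,b]}(s)\,g(z),\qquad\zeta\in V\cap L^2(\F_a),\quad g\in L^2(E).
\end{equation}
The integral of \eqref{eq:elem} is $\zeta\,I(\ind_{(a,b]}g)$. This product belongs to $L^2$, and its second factor is $\sigma(L)$-measurable. Truncating that factor and using dominated convergence shows that the product belongs to $V$.
\end{proof}

In the next lemma all spaces are complexified. For a compactly supported step function $h:\R_+\to\R^m$, set
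\[
e^h_t:=\frac{\exp(\mathrm i\int_0^th_s^\top\ud Y_s)}{\E[\exp(\mathrm i\int_0^th_s^\top\ud Y_s)]},\qquad e^h:=e^h_\infty.
\]
This is a bounded $\FF$-martingale. By It\^o's formula, $e^h=1+I(e^h_-w)$ for a bounded deterministic function $w\in L^2(\X)$. On the jump marks, $w(s,z)=\exp(\mathrm ih_s^\top z)-1$. The linear span of the variables $e^h$ is an algebra that contains the constants, is closed under conjugation and generates $\sigma(L)$.

\begin{lem}\label{lem:exp}
For $\kappa\in\cK$ and almost all $(x_1,\ldots,x_n)$ with $s_1>\cdots>s_n$,
\begin{equation}\label{eq:exp}
D^n(e^h\kappa)(x_1,\ldots,x_n)=w(x_1)\cdots w(x_n)\,e^h_{s_n}\kappa_{s_n}.
\end{equation}
Consequently $\cC\perp\cN$.
\end{lem}

\begin{proof}
Write $e=e^h$. Integration by parts gives
\[
e\kappa=\kappa_0+(e_-\cdot\kappa)_\infty+I(e_-\kappa_-w)+J_\infty,\qquad J:=[e,\kappa],
\]
where $J_0=0$. The first two terms belong to $\cK$. We claim that $J_\infty$ does too.

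Since $\kappa$ is strongly orthogonal to $\cR_1$, the process $J$ is a local martingale and $[B^i,\kappa]=0$ for all $i$. Thus $J=\sum_{s\le\cdot}\Delta e_s\Delta\kappa_s$. As $e$ is bounded, $\sum_s|\Delta J_s|^2$ is at most a constant times $[\kappa,\bar\kappa]_\infty$, so $J$ is square-integrable. Given $\psi\in\cA_1$, let $\psi'=e_-w\psi$ on the jump marks and $\psi'=0$ on $\{1,\ldots,r\}$. Then $\psi'\in\cA_1$ and $\Delta I(\psi')=\Delta e\,\Delta I(\psi)$. It follows that $[J,I(\psi)]=[\kappa,I(\psi')]$, and so
\[
\E[J_\infty I(\psi)]=\E[\kappa I(\psi')]=0.
\]
This proves the claim, and with it \eqref{eq:exp} for $n=1$.

For fixed $s$, we have $\kappa_s\in\cK$, and $e^h_s$ is the exponential associated with $h\ind_{[0,s]}$. Formula \eqref{eq:exp} therefore follows by induction. If $C$ bounds the process $|e|$, it yields
\[
\|D^n(e\kappa)\|^2\le C^2\|\kappa\|^2\,\frac{\|w\|^{2n}}{n!}\longrightarrow0 .
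\]
Hence $e^h\kappa\perp\cN$ for every $h$. By the monotone class theorem, $\ell\kappa\perp\cN$ for every $\ell\in L^\infty(\sigma(L))$.
\end{proof}

\begin{prop}\label{prop:C}
We have $\cC=\cN^\perp$.
\end{prop}

\begin{proof}
The space $\cN^\perp$ is the closure of $\bigcup_n\ker D^n$. By Lemma \ref{lem:exp}, it suffices to prove that $\ker D^n\subseteq\cC$ for all $n$. This is clear for $n=1$. Suppose that it holds for $n$, and let $D^{n+1}\xi=0$. By \eqref{eq:iter}, $D\xi(x)\in\ker D^n\subseteq\cC$ for almost every $x$. Lemma \ref{lem:inv} gives $I(D\xi)\in\cC$. Since $\xi-I(D\xi)\in\cK$, we conclude that $\xi\in\cC$.
\end{proof}

\subsection{Proofs of the representation results}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
(i) Let $\kappa\in\cK$ and $A\in\F_t$. Then $\ind_A(\kappa-\kappa_t)\in\cK_0$ is orthogonal to the constants and to $\cR_1$. It is thus orthogonal to every $e^h$, and hence to $L^2(\sigma(L))$. This shows that $\E[\kappa|\G^0_t]=\kappa_t$. Right-continuity of $\kappa$ gives $\E[\kappa|\G_t]=\kappa_t$.

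Conversely, suppose that $(\xi_t)$ is a $\GG$-martingale. The integral $\eta$ of an elementary integrand \eqref{eq:elem}, with $V=L^2$, is $\G_a$-measurable and satisfies $\E[\eta|\F_a]=0$. So $\E[\xi\eta]=\E[\xi_a\eta]=0$. These integrals are total in $\cR_1$, whence $\xi\in\cK$.

(ii) The space $\cS$ is the closed span of the variables $\zeta(\kappa-\kappa_t)$ with $t\ge0$, $\zeta\in L^\infty(\G_t)$ and $\kappa\in\cK_0$. Since $\G_t\subseteq\G^0_s$ for $s>t$ and $\kappa$ is right-continuous in $L^2$, we may restrict to $\zeta\in L^\infty(\G^0_t)$. By the monotone class theorem, we may further restrict to $\zeta=\ell\ind_A$ with $\ell\in L^\infty(\sigma(L))$ and $A\in\F_t$. As $\ind_A(\kappa-\kappa_t)\in\cK_0$, the space $\cS$ is the closed span of the products $\ell\kappa$ with $\kappa\in\cK_0$.

The products $\ell\kappa$ with $\kappa\in L^2(\F_0)$ are total in $L^2(\G^0_0)$, which is orthogonal to $\cS$. Hence $\cC=L^2(\G^0_0)\oplus\cS$, and \eqref{eq:dec} follows from Proposition \ref{prop:C}.

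(iii) Apply (ii) to the filtration $(\F_{t+s})_{s\ge0}$ and the L\'evy process $(Y_{t+s}-Y_t)_{s\ge0}$. For this pair the role of $\G^0_0$ is played by $\G^0_t$, and the projection of $\xi$ on the $n$-fold integrals is $I_n(\ind_{\{s_n>t\}}D^n\xi)$. These projections therefore converge to a variable $\pi_t\xi$ that is orthogonal to $L^2(\G^0_t)$, and $\|\pi_t\xi\|^2=\delta_t(\xi)$.

Next, $I_n(\ind_{\{s_n\le t\}}\varphi)\in L^2(\G^0_t)$ for all $\varphi\in\cA_n$. For $n=1$ this variable is $\F_t$-measurable, and the induction step is Lemma \ref{lem:inv} with $V=L^2(\G^0_t)$. Therefore
\[
\pi\xi-\pi_t\xi=\lim_{n\to\infty}I_n(\ind_{\{s_n\le t\}}D^n\xi)\in L^2(\G^0_t).
\]
It follows that $\E[\pi\xi|\G^0_t]=\pi\xi-\pi_t\xi$, which gives both formulas.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The stopped components of $S^{\GG}-S_0$ belong to $\cK_0$. An element of $\cK_0$ strongly orthogonal to them is strongly orthogonal to $S$, and so vanishes. Thus they generate $\cK_0$ as a stable subspace in $\FF$, and hence they generate $\cS$ as a stable subspace in $\GG$. That is,
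\begin{equation}\label{eq:Sint}
\cS=\bigl\{(\varphi\cdot S^{\GG})_\infty:\varphi\cdot S^{\GG}\text{ is a square-integrable $\GG$-martingale}\bigr\}.
\end{equation}
By Section \ref{sec:prelim}, $S^{\GG}$ has the strong predictable representation property if and only if $\cS^\perp=L^2(\G_0)$. We always have $L^2(\G_0)\subseteq\cS^\perp=L^2(\G^0_0)\oplus\cN$. So the property holds if and only if $\cN\subseteq L^2(\G_0)$, that is, $\cN\subseteq L^2(\G^0_t)$ for all $t>0$. By Theorem \ref{thm:structure}(iii), this means that $\delta_t\equiv0$ for all $t>0$.

Condition (a) says that $\cN=\{0\}$. In that case the products $\ell\kappa$ are total in $L^2$. Since $\E[\ell\kappa|\G_t]=\ell\kappa_t$ is $\G^0_t$-measurable, $\G_t=\G^0_t$, and (b) holds. Conversely, (b) gives $\cN\subseteq L^2(\G^0_0)$, so $\cN=\{0\}$ by \eqref{eq:dec}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:functional}]
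The $\sigma$-fields $\F_t$ and $\sigma(L)$ are conditionally independent given $(Y_s)_{s\le t}$. They remain so if $L'$ is added to the condition. Hence every $\mathbf Y'$-martingale is a $\GG'$-martingale. The martingales in $\cK$ are also $\GG'$-martingales, because $\FF\subseteq\GG'\subseteq\GG$.

Let $\ell\in L^\infty(\sigma(L))$ have $\mathbf Y'$-martingale $M$, and let $\kappa\in\cK$. Conditioning first on $\G_t$ gives $\E[\ell\kappa|\G'_t]=M_t\kappa_t$. Thus $[M,\kappa]$ is a continuous local martingale of finite variation, and
\[
M\kappa=M_0\kappa_0+M_-\cdot\kappa+\kappa\cdot M.
\]
The last two terms are integrals of $S^{\GG}$ and of $U$, respectively. The products $\ell\kappa$ are total in $L^2$ by (a) and Proposition \ref{prop:C}, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noise}]
We apply the preceding results to $\FF^*$, which is right-continuous by independence. The noise up to time $t$ can be recovered from $\F_t$ and $Y$. Indeed, $X'=Y-X$ in case (i), and $B'=\int_0^\cdot(\mathrm{Id}-a)^{-1/2}\ud(Y-X)$ in case (ii). Hence
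\begin{equation}\label{eq:same}
\F^*_t\vee\sigma(L)=\F_t\vee\sigma(L).
\end{equation}
In case (ii), $Y$ is an $\FF^*$-Brownian motion by L\'evy's theorem. In case (i), put $T_j=\infty$ and $\theta_j=(1+\varepsilon)^{-1/2}$.

Every integral splits as $I(\psi)=I^X(\psi)+I'(\psi)$. The first term is driven by the continuous martingale part and the compensated jumps of $X$, and the second by the noise. If $\psi$ vanishes after $T_j$, then
\begin{equation}\label{eq:angle}
\|I^X(\psi)\|\le\theta_j\|\psi\|.
\end{equation}
In case (ii) this is the bound on $a$. In case (i) it holds because the Gaussian covariance and the L\'evy measure of $Y$ are $1+\varepsilon$ times those of $X$.

We first check Assumption \ref{ass:rep} in $\FF^*$. Let $\kappa\in\cK_0$ be strongly orthogonal to $S$. It is then strongly orthogonal to all square-integrable $\FF$-martingales, hence to every $I^X(\psi)$, and hence to every $I'(\psi)$. By the representation theorem for L\'evy filtrations, it is strongly orthogonal to all square-integrable martingales of the noise. A bounded $\FF$-martingale and a bounded martingale of the noise have zero quadratic covariation. Integration by parts shows that $\kappa$ is orthogonal to their product. Such products are total, so $\kappa=0$.

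For $\psi\in\cA_1$, put $\bar\psi(x)=\E[\psi(x)|\F_\infty]$, which is $\FF$-adapted. One checks on elementary integrands that $\E[I(\psi)|\F_\infty]=I^X(\bar\psi)$. Let $\xi\in V_j:=L^2(\F_{T_j})$. Then $\langle D\xi,\psi\rangle=\langle D\xi,\bar\psi\rangle$ for all $\psi$, so $D\xi$ is $\FF$-adapted. It also vanishes after $T_j$, and therefore takes its values in $V_j$. By \eqref{eq:angle},
\[
\|D\xi\|^2=\E[\xi\,I(D\xi)]=\E[\xi\,I^X(D\xi)]\le\theta_j\|\xi\|\,\|D\xi\|.
\]
Since $D\xi$ is $V_j$-valued, this can be iterated:
\[
\|D^n\xi\|\le\theta_j^n\|\xi\|\qquad\text{for all }\xi\in V_j .
\]
By Proposition \ref{prop:C}, the space $\cC$ contains every $V_j$, and hence $L^2(\F_\infty)$. Being invariant, it contains $L^2(\F_\infty\vee\sigma(L))$, which is $L^2(\F^*_\infty)$ by \eqref{eq:same}. So $\cN=\{0\}$, and Theorem \ref{thm:criterion} together with \eqref{eq:same} completes the proof.
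\end{proof}

\subsection{Proof of Theorem \ref{thm:wild}}

We work backwards. Starting from independent Brownian motions $Y$ and $Z$, of dimensions $1$ and $k$, we build a filtration $\FF$ with the required enlargement. We then prove that $\FF$ is generated by a Brownian motion $W=H\cdot Y$ with $|H|=1$. This suffices, since $Y=H\cdot W$ and all the processes involved are then functionals of $W$.

A \emph{dyadic interval of level $n\ge0$} is an interval $J=(a,b]=(l2^{-n},(l+1)2^{-n}]$ with $l\ge0$ an integer. We denote its halves by $J'$ and $J''$, and put $c(J)=b+2^{1-n}$. For every $J$ and every coordinate $j$ of $Z$, choose a Borel set
\[
A^j_J\subseteq(b+2^{-n},\,b+2^{1-n}]
\]
of positive measure, in such a way that all these sets are pairwise disjoint. This is possible: enumerate the pairs $(J,j)$ and choose compact nowhere dense sets one after another. The signs
\[
\beta^j_J:=\sgn\int\ind_{A^j_J}\,\ud Y
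\]
are independent and symmetric. Define
\[
\rho^j_J:=\prod_{\hat J\supsetneq J}\beta^j_{\hat J},\qquad u^j_J:=\rho^j_J\,(Z^j_b-Z^j_a),
\]
where the product is over the $n$ dyadic intervals that strictly contain $J$. Then
\begin{equation}\label{eq:rec}
u^j_J=\beta^j_J\,(u^j_{J'}+u^j_{J''}).
\end{equation}
Let $\FF$ be the right-continuous augmentation of
\[
\F^\circ_t:=\sigma(Y_s:s\le t)\vee\sigma\bigl(u^j_J:c(J)\le t,\ \text{all }j\bigr).
\]
Thus $\FF$ sees the past increments of $Z$ only after multiplication by signs that depend on the future of $Y$.

\begin{lem}\label{lem:constr}
The process $Y$ is an $\FF$-Brownian motion, $\F_\infty=\sigma(Y,Z)$, and $\G_t=\sigma(Y)\vee\sigma(Z_s:s\le t)$ for all $t\geq0$.
\end{lem}

\begin{proof}
The family $\mathcal D_t=\{J:c(J)\le t\}$ contains all dyadic subintervals of its members. Its maximal elements are disjoint and cover $(0,t)$. For a maximal $J=(a,b]$, let $Z^J$ be the path with coordinates $\rho^j_J(Z^j_s-Z^j_a)$, $s\in J$. Conditionally on $Y$, these paths are independent Brownian motions. Their joint conditional law does not depend on $Y$, so they are jointly independent of $Y$.

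Each $u^j_{\tilde J}$ with $\tilde J\in\mathcal D_t$ is an increment of one of these paths, multiplied by signs $\beta^j_{\hat J}$ with $\hat J\in\mathcal D_t$. Those signs depend only on $(Y_s)_{s\le t}$. Hence $\F^\circ_t$ is independent of the increments of $Y$ after $t$, and $Y$ is an $\FF$-Brownian motion.

All the signs are $\sigma(Y)$-measurable. So $\F^\circ_t\vee\sigma(Y)$ is generated by $Y$ and the increments of $Z$ over the members of $\mathcal D_t$, and it equals $\sigma(Y)\vee\sigma(Z_s:s\le t)$. This family of $\sigma$-fields is right-continuous by independence. Since $\F^\circ_t\subseteq\F_t\subseteq\F^\circ_s$ for $s>t$, the remaining claims follow.
\end{proof}

The next lemma will show that $u^j_J$ is almost determined by the signs of the variables $u^j_{\tilde J}$ with $\tilde J\subseteq J$. Let $\Gamma_0$ be the law of $(u,\sgn u)$, where $u$ is standard normal. Let $\Gamma_{p+1}$ be the law of
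\[
2^{-1/2}\,\beta\,\bigl(|u_1+u_2|,\,|v_1+v_2|\bigr),
\]
where $(u_1,v_1)$ and $(u_2,v_2)$ have law $\Gamma_p$, the sign $\beta$ is symmetric, and all three are independent.

\begin{lem}\label{lem:sync}
The numbers $d_p:=\int(u-v)^2\,\ud\Gamma_p$ tend to zero.
\end{lem}

\begin{proof}
Each $\Gamma_p$ is invariant under $(u,v)\mapsto(-u,-v)$. By induction, its first marginal is standard normal, and its second is the law of a normalized sum of $2^p$ independent symmetric signs. In particular, fourth moments are bounded, and the second marginal converges to the standard normal law.

Put $U=(u_1+u_2)/\sqrt2$ and $V=(v_1+v_2)/\sqrt2$. Then
\[
d_p-d_{p+1}=\E[(U-V)^2]-\E[(|U|-|V|)^2]=4\,\E[(UV)^-].
\]
So $(d_p)$ is nonincreasing and $\E[(UV)^-]\to0$. Let $\Gamma$ be a weak limit point of $(\Gamma_p)$. Then $(u_1+u_2)(v_1+v_2)\ge0$ almost surely under $\Gamma\otimes\Gamma$. By symmetry, also $(u_1-u_2)(v_1-v_2)\ge0$ almost surely. Thus $\Gamma$ is the comonotone coupling of two standard normal laws, and $u=v$ under $\Gamma$. By uniform integrability $d_p\to0$ along a subsequence, and by monotonicity along the whole sequence.
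\end{proof}

Let $\mathcal H$ be the set of $\FF$-predictable processes with values in $\{-1,1\}$. It is a complete metric space for the distance $\E\int_0^\infty e^{-t}|H_t-H'_t|\,\ud t$. For $H\in\mathcal H$, the process $H\cdot Y$ is an $\FF$-Brownian motion, and $(H\cdot Y)_t$ depends continuously on $H$ in $L^2$.

\begin{lem}\label{lem:approx}
There are $H^n\in\mathcal H$ converging to the constant $1$ such that, with $W^n=H^n\cdot Y$,
\[
\E[\xi|\sigma(W^n)]\longrightarrow\xi\quad\text{in }L^2,\qquad\text{for every }\xi\in L^2.
\]
\end{lem}

\begin{proof}
Let $H^n=\sgn(u^j_{J'}+u^j_{J''})$ on $A^j_J$, for all $j$ and all $J$ of levels $n,\ldots,2n$, and let $H^n=1$ elsewhere. The set $A^j_J$ lies to the right of $c(J')$ and $c(J'')$, so $H^n$ is predictable. Since the sets $A^j_J$ are disjoint, for each $t$ we have $H^n_t=1$ for all large $n$. Hence $H^n\to1$, and $W^n_t\to Y_t$ in $L^2$.

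The sign of $\int\ind_{A^j_J}\ud W^n$ equals $\beta^j_J$ if $J$ has level less than $n$. By \eqref{eq:rec}, it equals $\sgn u^j_J$ if $J$ has level $n,\ldots,2n$. Fix $j$ and drop it from the notation. The variables
\[
v_J:=\begin{cases}2^{-n}\sgn u_J&\text{at level }2n,\\ \sgn(u_J)\,|v_{J'}+v_{J''}|&\text{at levels }n,\ldots,2n-1\end{cases}
\]
are then $\sigma(W^n)$-measurable, and so is $\rho_J$ for $J$ of level $n$.

The variables $u_J$ of level $2n$ are independent, centered and Gaussian with variance $2^{-2n}$. They are independent of $Y$, and hence of all the signs $\beta$. By \eqref{eq:rec}, the pair $(u_J,v_J)$ is a function of those Gaussian variables and signs that are indexed by subintervals of $J$, including $J$ itself. Moreover, at levels below $2n$, the sign $\sgn u_J$ is symmetric and independent of the pairs attached to $J'$ and $J''$.

By induction, the pairs $2^{n/2}(u_J,v_J)$ of level $n$ are independent with law $\Gamma_n$, and they are independent of the signs $\beta$ of level less than $n$. For a dyadic number $t$ and large $n$, we have $Z_t=\sum\rho_Ju_J$, where the sum is over the intervals $J\subseteq(0,t]$ of level $n$. Therefore
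\[
\E\Bigl[\Bigl(Z_t-\sum\rho_Jv_J\Bigr)^2\Bigr]=t\,d_n\longrightarrow0
\]
by Lemma \ref{lem:sync}.

Thus every $Y_t$ and every $Z^j_t$ with $t$ dyadic is a limit of $\sigma(W^n)$-measurable variables. The same holds for bounded continuous functions of finitely many of them, and these are dense in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wild}]
For $\xi\in L^2$ and $\alpha>0$, let $O(\xi,\alpha)$ be the set of $H\in\mathcal H$ such that $\xi$ is at distance less than $\alpha$ from $L^2(\sigma(H\cdot Y))$. This set is open, because the approximating variable can be chosen to be a bounded continuous function of finitely many values of $H\cdot Y$.

We show that it is dense. The processes
\[
K=\sum_{i<q}\zeta_i\ind_{(t_i,t_{i+1}]}+\ind_{(t_q,\infty)},
\]
with $0=t_0<\cdots<t_q$ and with $\F_{t_i}$-measurable signs $\zeta_i$, are dense in $\mathcal H$. Given such a $K$, define $K^n$ by replacing $\zeta_i$ with $\zeta^n_i=\sgn\E[\zeta_i|\sigma(W^n)]$. As $W^n$ is an $\FF$-Brownian motion, $\zeta^n_i$ depends only on $(W^n_s)_{s\le t_i}$. By induction on $i$, the process $K^n\cdot W^n=(K^nH^n)\cdot Y$ therefore generates the same $\sigma$-field as $W^n$. By Lemma \ref{lem:approx}, $K^nH^n\to K$ in $\mathcal H$, and $K^nH^n\in O(\xi,\alpha)$ for large $n$. This proves density.

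By Baire's theorem, some $H\in\mathcal H$ belongs to $O(\xi,1/p)$ for all $p\ge1$ and all $\xi$ in a countable dense subset of $L^2$. Then $W=H\cdot Y$ satisfies $\sigma(W)=\F_\infty$. Since $W$ is an $\FF$-Brownian motion, every $\xi\in L^2(\F_t)$ satisfies
\[
\xi=\E[\xi|\sigma(W)]=\E[\xi|\sigma(W_s:s\le t)].
\]
So $\FF$ is the natural filtration of $W$, and Lemma \ref{lem:constr} gives the stated form of $\GG$.

Finally, suppose that a $d$-dimensional local martingale has the strong predictable representation property in $\GG$. The coordinates of $Z$ are then integrals of its continuous martingale part. The density of the covariation matrix of any finitely many of them thus has rank at most $d$, which forces $k\le d$.
\end{proof}

\begin{thebibliography}{ABEH95}

\bibitem[ABEH95]{ABEH95}
S.~Attal, K.~Burdzy, M.~\'Emery, and Y.~Hu.
Sur quelques filtrations et transformations browniennes.
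{\em S\'eminaire de Probabilit\'es}, 29:56--69, 1995.

\bibitem[AF19]{AF19}
A.~Aksamit and C.~Fontana.
Martingale spaces and representations under absolutely continuous changes of probability.
{\em Electron. Commun. Probab.}, 24, 2019. arXiv:1810.12013.

\bibitem[Ame00]{Ame00}
J.~Amendinger.
Martingale representation theorems for initially enlarged filtrations.
{\em Stoch. Proc. Appl.}, 89(1):101--116, 2000.

\bibitem[BL08]{BL08}
J.~Brossard and C.~Leuridan.
Transformations browniennes et compl\'ements ind\'ependants: r\'esultats et probl\`emes ouverts.
In {\em S\'eminaire de Probabilit\'es XLI}. Springer, 2008.

\bibitem[CJZ13]{CJZ13}
G.~Callegaro, M.~Jeanblanc, and B.~Zargari.
Carthaginian enlargement of filtrations.
{\em ESAIM Probab. Stat.}, 17:550--566, 2013.

\bibitem[CT16]{CT16}
A.~Calzolari and B.~Torti.
Enlargement of filtration and predictable representation property for semi-martingales.
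{\em Stochastics}, 88, 2016. arXiv:1309.5766.

\bibitem[DJ21]{DJ21}
P.~Di~Tella and M.~Jeanblanc.
Martingale representation in the enlargement of the filtration generated by a point process.
{\em Stoch. Proc. Appl.}, 131, 2021. arXiv:1906.01208.

\bibitem[\'Eme05]{Eme05}
M.~\'Emery.
On certain almost Brownian filtrations.
{\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 41(3):285--305, 2005.

\bibitem[\'ES99]{ES99}
M.~\'Emery and W.~Schachermayer.
A remark on Tsirelson's stochastic differential equation.
In {\em S\'eminaire de Probabilit\'es XXXIII}. Springer, 1999.

\bibitem[Fon18]{Fon18}
C.~Fontana.
The strong predictable representation property in initially enlarged filtrations under the density hypothesis.
{\em Stoch. Proc. Appl.}, 128, 2018. arXiv:1508.03282.

\bibitem[GP98]{GP98}
A.~Grorud and M.~Pontier.
Insider trading in a continuous time market model.
{\em Int. J. Theor. Appl. Finance}, 1(3):331--347, 1998.

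\bibitem[Jac79]{Jac79}
J.~Jacod.
{\em Calcul Stochastique et Probl\`emes de Martingales}, volume 714 of {\em Lecture Notes in Mathematics}. Springer, 1979.

\bibitem[Jac85]{Jac85}
J.~Jacod.
Grossissement initial, hypoth\`ese (H'), et th\'eor\`eme de Girsanov.
In {\em Grossissements de Filtrations: Exemples et Applications}, volume 1118 of {\em Lecture Notes in Mathematics}, pages 15--35. Springer, 1985.

\bibitem[JS15]{JS15}
M.~Jeanblanc and S.~Song.
Martingale representation property in progressively enlarged filtrations.
{\em Stoch. Proc. Appl.}, 125(11):4242--4271, 2015.

\bibitem[Kry21]{Kry21}
N.V.~Krylov.
On strong solutions of It\^o's equations with $\sigma\in W^1_d$ and $b\in L_d$.
{\em Ann. Probab.}, 49, 2021. arXiv:2007.06040.

\bibitem[LJR02]{LJR02}
Y.~Le~Jan and O.~Raimond.
Integration of Brownian vector fields.
{\em Ann. Probab.}, 30, 2002. arXiv:math/9909147.

\bibitem[LR06]{LR06}
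S.V.~Lototsky and B.L.~Rozovskii.
Wiener chaos solutions of linear stochastic evolution equations.
{\em Ann. Probab.}, 34, 2006. arXiv:math/0504558.

\bibitem[Tsi75]{Tsi75}
B.~Tsirelson.
An example of a stochastic differential equation having no strong solution.
{\em Theory Probab. Appl.}, 20:416--418, 1975.

\bibitem[TV98]{TV98}
B.~Tsirelson and A.M.~Vershik.
Examples of nonlinear continuous tensor products of measure spaces and non-Fock factorizations.
{\em Rev. Math. Phys.}, 10:81--145, 1998.

\bibitem[VK76]{VK76}
A.Yu.~Veretennikov and N.V.~Krylov.
On explicit formulas for solutions of stochastic equations.
{\em Math. USSR Sb.}, 29:239--256, 1976.

\end{thebibliography}
\end{document}
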